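# The decomposition number with large continuum

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Functions are identified with their graphs. A *continuous function* may have an arbitrary domain, and a function is *σ-continuous* if it is a countable union of continuous functions. The cardinal $\mathfrak{dec}$ is the least $\kappa$ such that every Baire class 1 function $\mathbb R\to\mathbb R$ is a union of $\kappa$ continuous functions.

Pawlikowski's function $P:(\omega+1)^\omega\to\omega^\omega$ is given by $P(x)(n)=0$ if $x(n)=\omega$, and $P(x)(n)=x(n)+1$ otherwise. Let $\mathcal I_P$ be the ideal of sets on which $P$ is σ-continuous. Let $\mathfrak c_\sigma$ be the least size of a partial real function that is not σ-continuous.

### Previous results

Cichoń, Morayne, Pawlikowski and Solecki [4] proved that $\mathrm{cov}(\mathcal M)\le\mathfrak{dec}\le\mathfrak d$. Steprāns [17] showed that the first inequality can be strict. Shelah and Steprāns [14] showed that in the Miller model every Borel function is a union of $\aleph_1$ continuous functions, so that $\mathfrak{dec}=\aleph_1<\mathfrak d=\aleph_2$. They remarked that the same holds in the Laver model.

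These separations use countable support iterations and have $\mathfrak c=\aleph_2$. To my knowledge, no model was known with $\mathfrak{dec}^+<\mathfrak d$, or with both inequalities strict.

Solecki [16] showed that $P$ embeds into every Baire class 1 function between Polish spaces that is not σ-continuous. Ciesielski [5] showed that consistently every real function is a union of $\mathrm{cf}(\mathfrak c)<\mathfrak c$ continuous functions, a statement that does not involve $\mathfrak d$. Banakh [1, Problems 3 and 4] asked whether $\mathfrak c_\sigma\le\mathfrak b$, and whether $\mathrm{non}(\mathcal I_P)<\mathrm{non}(\mathcal M)$ is consistent.

The independent entries of Cichoń's diagram were simultaneously separated in [9, 8] ("Cichoń's maximum"). Other invariants have since been added, for example in [18, 6].

### New results

**Theorem 1.** Assume GCH. Let $\lambda_1\le\dots\le\lambda_5\le\nu_5\le\dots\le\nu_1$ be uncountable regular cardinals, and let $\rho\ge\nu_1$ be a cardinal of uncountable cofinality. Some ccc poset forces $\mathfrak c=\rho$ and

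$$\mathrm{add}(\mathcal N)=\lambda_1,\quad \mathrm{cov}(\mathcal N)=\lambda_2,\quad \mathfrak b=\lambda_3,\quad \mathrm{non}(\mathcal I_P)=\lambda_4,\quad \mathrm{non}(\mathcal M)=\lambda_5,$$

$$\mathrm{cov}(\mathcal M)=\nu_5,\quad \mathfrak{dec}=\nu_4,\quad \mathfrak d=\nu_3,\quad \mathrm{non}(\mathcal N)=\nu_2,\quad \mathrm{cof}(\mathcal N)=\nu_1 .$$

It also forces that every projective function $\mathbb R\to\mathbb R$ is a union of $\nu_4$ continuous functions.

Thus $\mathrm{cov}(\mathcal M)\le\mathfrak{dec}\le\mathfrak d$ can take any three uncountable regular values in that order. Moreover, $\mathfrak{dec}$ and $\mathrm{non}(\mathcal I_P)$ can be added to Cichoń's maximum with two further distinct values.

The second theorem removes all definability assumptions from the Shelah–Steprāns separation.

**Theorem 2.** Assume GCH, and let $\kappa$ be a singular cardinal of uncountable cofinality. Some ccc poset forces that $\mathfrak d=\mathfrak c=\kappa$ and that *every* function $\mathbb R\to\mathbb R$ is a union of $\mathrm{cf}(\kappa)$ continuous functions.

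In particular, it is consistent that every real function is a union of $\aleph_1$ continuous functions while $\mathfrak d=\aleph_{\omega_1}$. The number $\mathrm{cf}(\mathfrak c)$ is optimal, because a Sierpiński–Zygmund function has no continuous restriction of size $\mathfrak c$.

The third theorem answers both questions of Banakh.

**Theorem 3.** It is consistent that $\mathfrak b<\mathfrak c_\sigma=\mathrm{non}(\mathcal I_P)<\mathrm{non}(\mathcal M)$.

### Method

There are two new ingredients. The first is a σ-centered forcing with ultrafilter limits whose iteration makes an arbitrary function σ-continuous (§3). The second is a preservation theorem for $\mathcal I_P$ (Lemma 5).

The frozen points of §3 resemble the side conditions of Kumabe–Slaman forcing [15]. Limits of conditions go back to Miller [13], and the method of iterating them is due to Goldstern, Mejía and Shelah [10]. Yamazoe [18] used limits that stay inside a given set of conditions to control a second invariant. Section 7 adapts the submodel method of Goldstern, Kellner, Mejía and Shelah [8]. The versions of these methods needed here are proved below.

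## 2. Preliminaries

Write $C=2^\omega$. Regard $(\omega+1)^\omega$, $\omega^\omega$ and the irrationals as Borel subspaces of $C$. Discarding the rational arguments and rational values of a real function removes only countably many constant functions. So for upper bounds it suffices to decompose partial functions from $C$ to $C$.

A $\subseteq$-monotone map $S:2^{<\omega}\to2^{<\omega}$ defines a continuous function $\hat S(x)=\bigcup_nS(x{\restriction}n)$ on the set of those $x$ for which the union is infinite.

Every continuous partial function $g$ from $C$ to $C$ is contained in some $\hat S$. If $[u]$ meets $\mathrm{dom}\,g$, let $S(u)$ be the longest $v$ with $|v|\le|u|$ such that $g$ maps $[u]\cap\mathrm{dom}\,g$ into $[v]$. At other nodes keep the preceding value. Thus σ-continuity is witnessed by a real, namely a sequence of monotone maps.

We have

$$\mathrm{cov}(\mathcal I_P)\le\mathfrak{dec}. \tag{2.1}$$

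To see this, embed the compact space $(\omega+1)^\omega$ and the space $\omega^\omega$ in $\mathbb R$, and extend $P$ by $0$. Preimages of open sets are $F_\sigma$, so the resulting function is of Baire class 1.

We use five relations, with Borel sets given by codes.

| $i$ | $x$ | $y$ | $x\sqsubset_i y$ | $\mathfrak b_i$ | $\mathfrak d_i$ |
|---|---|---|---|---|---|
| 1 | Borel null set | Borel null set | $x\subseteq y$ | $\mathrm{add}(\mathcal N)$ | $\mathrm{cof}(\mathcal N)$ |
| 2 | Borel null set | point of $C$ | $y\notin x$ | $\mathrm{cov}(\mathcal N)$ | $\mathrm{non}(\mathcal N)$ |
| 3 | point of $\omega^\omega$ | point of $\omega^\omega$ | $x\le^*y$ | $\mathfrak b$ | $\mathfrak d$ |
| 4 | point of $(\omega+1)^\omega$ | monotone maps $\langle S_k\rangle_{k<\omega}$ | $(x,P(x))\in\bigcup_k\hat S_k$ | $\mathrm{non}(\mathcal I_P)$ | $\mathrm{cov}(\mathcal I_P)$ |
| 5 | point of $C$ | Borel meager set | $x\in y$ | $\mathrm{non}(\mathcal M)$ | $\mathrm{cov}(\mathcal M)$ |

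Call the $x$'s in row $i$ the *$i$-objects*, and say that $y$ *bounds* $x$ if $x\sqsubset_i y$. Then $\mathfrak b_i$ is the least size of a set of $i$-objects with no common bound, and $\mathfrak d_i$ is the least size of a set containing a bound for each $i$-object.

For uncountable regular $\theta$, a sequence $\langle x_\alpha:\alpha<\theta\rangle$ of $i$-objects is *$i$-escaping* if $\{\alpha:x_\alpha\sqsubset_i y\}$ is bounded in $\theta$ for every $y$. Such a sequence witnesses $\mathfrak b_i\le\theta\le\mathfrak d_i$.

Besides basic forcing theory, we use two known facts. All iterations have finite support.

**Fact A** ([11, 12, 2]; see [3, §2.2]). Let $\theta$ be uncountable and regular. An iteration of atomless ccc posets of length at least $\theta$ forces that there is an $i$-escaping sequence of length $\theta$ in each of the following cases:

- $i=5$, and each iterand has size $<\theta$;
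- $i=2$, and each iterand has size $<\theta$ or is σ-centered;
- $i=1$, and each iterand has size $<\theta$, is σ-centered, or is a subalgebra of the random algebra.

**Fact B** (Engelking–Karłowicz [7]). If $\chi$ is infinite, $\chi^{\aleph_0}=\chi$ and $|\pi|\le2^\chi$, then there is $H\subseteq\chi^\pi$ of size at most $\chi$ such that every countable partial function from $\pi$ to $\chi$ extends to a member of $H$.

## 3. The forcing

Let $f$ be any partial function from $C$ to $C$, and let $\mathrm{dom}f\subseteq W\subseteq C$. A condition of $\mathbb Q(f,W)$ is a tuple $p=(n,s,A,B)$ such that:

1. $s:2^{\le n}\to2^{<\omega}$ is monotone and $s(\emptyset)=\emptyset$;
2. $A\subseteq\mathrm{dom}f$ and $B\subseteq W$ are finite and disjoint;
3. $s(x{\restriction}n)\subseteq f(x)$ for all $x\in A$;
4. $x\mapsto x{\restriction}n$ is injective on $A\cup B$.

The points of $A$ are *active* and those of $B$ are *frozen*. Put $q\le p$ if $s_q\supseteq s_p$, $A_q\supseteq A_p$, $B_q\supseteq B_p$, and

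$$s_q(y{\restriction}n_q)=s_p(y{\restriction}n_p)\quad\text{for all }y\in B_p .$$

A tuple satisfying 1–3 can be *padded* to a condition: increase $n$ until 4 holds, and give each new node $u$ the value $s(u{\restriction}n)$.

**Lemma 1.** The poset $\mathbb Q(f,W)$ is atomless. If $G$ is generic, then $f$ is continuous on $\bigcup_{p\in G}A_p$, and $\bigcup_{p\in G}B_p$ is meager.

*Proof.* Let $S=\bigcup_{p\in G}s_p$. Given $x\in A_p$, we may pad $p$ by one level and then lengthen the value at $x{\restriction}(n_p+1)$ to any longer initial segment of $f(x)$. By 4, this affects no other point of $p$. So, by density, $\hat S(x)=f(x)$ for every active $x$.

Given $p$ and $u\in2^{<\omega}$, pad $p$ until some new top node $v\supseteq u$ lies on no point of $A_p\cup B_p$. The value at $v$ can be lengthened arbitrarily. Hence the poset is atomless, and $\mathrm{dom}\,\hat S$ is a dense $G_\delta$ set. This set contains no frozen point. ∎

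The *type* of $p$ is $(n,s,a,b)$, where $a=\{x{\restriction}n:x\in A\}$ and $b=\{y{\restriction}n:y\in B\}$. There are countably many types. A *coarse piece* consists of all conditions of a given type. A *fine piece* consists of all conditions of a given type with a given active set $A$.

Let $D$ be a nonprincipal ultrafilter on $\omega$, and let $\bar p=\langle p_m:m<\omega\rangle$ be a sequence of conditions of type $(n,s,a,b)$. For $u\in a\cup b$, let $x^u_m$ be the point of $p_m$ extending $u$, and let $x^u=\lim_Dx^u_m$ in the compact space $C$. If every $x^u$ lies in $W$, we say that the limit of $\bar p$ *exists*, and define

$$\lim\nolimits_D\bar p=(n,s,A,B),$$

where

$$A=\{x^u:u\in a,\ \{m:x^u_m=x^u\}\in D\},\qquad B=\{x^u:u\in a\cup b\}\setminus A.$$

Thus *a limit of active points is frozen, unless the points are constant modulo $D$*. This is why no regularity of $f$ is needed. The limit is a condition. The definition also applies when only $D$-almost all $p_m$ have the given type.

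**Lemma 2.** Let $K$ be a coarse or fine piece.

(a) $K$ is centered. In particular, $\mathbb Q(f,W)$ is σ-centered.

(b) If $K$ is fine, then every existing limit of a sequence from $K$ belongs to $K$.

(c) Suppose that $\bar p^1,\dots,\bar p^k$ are sequences from $K$ whose limits exist, and that $q$ extends all these limits. Then for $D$-almost all $m$, the conditions $q,p^1_m,\dots,p^k_m$ have a common extension.

*Proof.* Let $(n,s,a,b)$ be the type. Since $a\cap b=\emptyset$, no point is active in one member of $K$ and frozen in another. For (a), take the unions of the active sets and of the frozen sets, and pad. For (b), note that all sequences of active points are constant.

For (c), write $x^{j,u}_m$ and $x^{j,u}$ for the points of $p^j_m$ and of $\lim_D\bar p^j$. For $D$-almost all $m$, the following hold for all $j$ and $u$:

- $x^{j,u}_m{\restriction}n_q=x^{j,u}{\restriction}n_q$;
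- $x^{j,u}_m=x^{j,u}$ if and only if this equality holds for $D$-almost all indices.

Fix such an $m$, and consider $z=x^{j,u}_m$ and $w=x^{j,u}$.

Suppose $z=w$. Then $z$ has the same status, active or frozen, in $p^j_m$, in the limit, and in $q$. If it is active, then $s_q(z{\restriction}n_q)\subseteq f(z)$. If it is frozen, then $s_q(z{\restriction}n_q)=s(u)$.

Suppose $z\ne w$. Then $z\notin A_q\cup B_q$, by clause 4 for $q$. Also $w$ is frozen in the limit, so

$$s_q(z{\restriction}n_q)=s_q(w{\restriction}n_q)=s(u).$$

If $z$ is active in $p^j_m$, this value is an initial segment of $f(z)$.

It follows that

$$\Big(n_q,\ s_q,\ A_q\cup\bigcup_jA_{p^j_m},\ B_q\cup\bigcup_jB_{p^j_m}\Big)$$

satisfies 1–3, and that its padding extends $q$ and every $p^j_m$. ∎

## 4. Iterations

In this section the ground model is any model of ZFC. We consider iterations $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\pi\rangle$ in which each stage has an associated infinite cardinal $\mu_\alpha$ and has one of two forms.

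**Ordinary stages.** Here $\dot{\mathbb Q}_\alpha$ is a ccc poset enumerated by names $\langle\dot q_\zeta:\zeta<\mu_\alpha\rangle$. The *labels* are the ordinals $\zeta<\mu_\alpha$, and each counts as both coarse and fine. The label $\zeta$ denotes the piece $\{\dot q_\zeta\}$. The limit of a constant sequence is its value. These pieces are centered and trivially satisfy Lemma 2(b) and (c).

**Special stages.** Here $\dot{\mathbb Q}_\alpha=\mathbb Q(\dot f_\alpha,\dot W_\alpha)$, where $\dot W_\alpha$ is the set of values of a ground model set $\mathcal W_\alpha$ of $\mathbb P_\alpha$-names. We are also given names $\langle\dot x_\zeta:\zeta<\mu_\alpha\rangle$ whose values include $\mathrm{dom}\dot f_\alpha$. The *coarse labels* are the types, and they denote the coarse pieces. A *fine label* is a type together with a finite set $F\subseteq\mu_\alpha$. It denotes the fine piece, possibly empty, of that type with active set $\{\dot x_\zeta:\zeta\in F\}$.

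**Lemma 3.** Let $\alpha_0<\alpha_1<\cdots$ be special stages, and let $\dot f,\dot X$ be $\mathbb P_{\alpha_0}$-names. If $\dot f_{\alpha_k}=\dot f$ for all $k$, then $\dot f$ is forced to be σ-continuous. If $\dot X\subseteq\dot W_{\alpha_k}$ is forced for all $k$, then $\dot X$ is forced to be meager.

*Proof.* Every condition omits some $\alpha_k$ from its domain. At that coordinate we can make a given point of $\mathrm{dom}\dot f$ active, or a given point of $\dot X$ frozen. Now use density and Lemma 1. ∎

Call $p\in\mathbb P_\pi$ *determined* if the following hold for each $\alpha\in\mathrm{dom}\,p$:

- there is a fine label such that $p{\restriction}\alpha$ forces $p(\alpha)$ into its piece;
- if $\alpha$ is special and that label has type $(n,s,a,b)$, then for each $u\in a\cup b$ there is a name in $\mathcal W_\alpha$ that $p{\restriction}\alpha$ forces to be the point of $p(\alpha)$ extending $u$.

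The determined conditions are dense, by induction on $\max\mathrm{dom}\,p$.

A *guardrail* is a function $h$ assigning a label to each stage. A determined condition $p$ *follows* $h$ if, for every $\alpha\in\mathrm{dom}\,p$, the condition $p{\restriction}\alpha$ forces $p(\alpha)$ into the piece $h(\alpha)$. An *$h$-sequence* is a ground model sequence $\bar p=\langle p_m:m<\omega\rangle$ of conditions that follow $h$ and whose domains form a Δ-system.

Fix a set $H$ of guardrails. For each $h\in H$ we shall choose $\mathbb P_\alpha$-names $\dot D^h_\alpha$ for nonprincipal ultrafilters on $\omega$, increasing with $\alpha$. At special stages we require the following closure condition.

> $(\mathrm C_\alpha)$ For every $h\in H$ and every ground model sequence $\langle\dot x_m:m<\omega\rangle$ from $\mathcal W_\alpha$, some member of $\mathcal W_\alpha$ is forced to equal $\lim_{\dot D^h_\alpha}\dot x_m$.

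For an $h$-sequence $\bar p$ with root $\nabla$, let $\lim\bar p$ be the following condition with domain $\nabla$. Its value at $\beta$ names the $\dot D^h_\beta$-limit of $\langle p_m(\beta)\rangle$, provided that $\dot D^h_\beta$-almost all terms lie in the piece $h(\beta)$ and the limit exists. We then say that the limit at $\beta$ is *defined*. Otherwise the value is trivial.

**Lemma 4.** The names $\dot D^h_\alpha$ can be chosen recursively, using only the iteration below $\alpha$, so that the following holds whenever $(\mathrm C_\beta)$ holds at all special $\beta<\alpha$. For every $h$-sequence $\bar p$ in $\mathbb P_\alpha$,

$$\lim\bar p\Vdash\{m:p_m\in\dot G_\alpha\}\in\dot D^h_\alpha ,$$

and for each $\beta$ in the root, $(\lim\bar p){\restriction}\beta$ forces that the limit at $\beta$ is defined.

*Proof.* Fix $h$ and omit it from the notation. Let $D_0$ be any nonprincipal ultrafilter. Note that restrictions of $h$-sequences are $h$-sequences, and that limits commute with restriction.

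*Successor step.* Let $G(\alpha)$ be the generic filter on $\mathbb Q_\alpha$. Consider the sets $\{m:q_m\in G(\alpha)\}$, where $\bar q\in V[G_\alpha]$ is a sequence from the piece $h(\alpha)$ whose $D_\alpha$-limit exists and belongs to $G(\alpha)$. By Lemma 2(c) and genericity, these sets together with $D_\alpha$ have the finite intersection property. Let $D_{\alpha+1}$ be an ultrafilter containing all of them and extending $D_\alpha$.

Let $\bar p$ be an $h$-sequence in $\mathbb P_{\alpha+1}$, and suppose $(\lim\bar p){\restriction}\alpha\in G_\alpha$. By induction,

$$E=\{m:p_m{\restriction}\alpha\in G_\alpha\}\in D_\alpha.$$

If $\alpha$ is not in the root, then it lies in the domain of at most one $p_m$, and we are done.

Suppose $\alpha$ is in the root. For $m\in E$, the condition $p_m(\alpha)$ lies in the piece $h(\alpha)$. If $\alpha$ is special, its points are the values of names from $\mathcal W_\alpha$ chosen in the ground model, so $(\mathrm C_\alpha)$ applies. Hence the limit at $\alpha$ is defined. If it belongs to $G(\alpha)$, then $\{m\in E:p_m(\alpha)\in G(\alpha)\}\in D_{\alpha+1}$, as required.

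*Limit step $\delta$.* It suffices to prove the finite intersection property for $\bigcup_{\alpha<\delta}D_\alpha$ together with the sets $\{m:p_m\in G_\delta\}$, where $\bar p$ is an $h$-sequence with $\lim\bar p\in G_\delta$.

Suppose that $r$ extends $\lim\bar p^1,\dots,\lim\bar p^k$ and forces $\dot E\in\dot D_\alpha$, where $\alpha<\delta$ and $\dot E$ is a $\mathbb P_\alpha$-name. Increasing $\alpha$, assume $r\in\mathbb P_\alpha$. By induction there are $m$ and $r'\le r$ in $\mathbb P_\alpha$ such that $r'\Vdash m\in\dot E$ and $r'\le p^j_m{\restriction}\alpha$ for all $j$.

The conditions $p^j_m$ follow $h$, and pieces are centered. So, proceeding upwards through their finitely many coordinates $\ge\alpha$, we can extend $r'$ to a condition below all of them. This condition forces $m$ into the required intersection. ∎

Call the iteration *admissible* if $H$ and the ultrafilters of Lemma 4 can be chosen so that $(\mathrm C_\alpha)$ holds at every special stage, and every countable partial guardrail extends to a member of $H$.

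**Lemma 5.** Let $\mathbb P_\pi$ be admissible and let $\theta$ be uncountable and regular. Let $\langle c_\gamma:\gamma<\theta\rangle$ be a ground model sequence in $\omega^\omega$ such that $\{c_\gamma:\gamma\in K\}$ is somewhere dense for every $K\in[\theta]^\theta$. Put $z_\gamma=P^{-1}(c_\gamma)$.

(a) If each stage has fewer than $\theta$ coarse labels, then $\langle c_\gamma\rangle$ is forced to be 3-escaping.

(b) If each stage has fewer than $\theta$ fine labels, then $\langle z_\gamma\rangle$ is forced to be 4-escaping.

*Proof.* Suppose the conclusion fails. Then there are $K\in[\theta]^\theta$ and determined conditions $p_\gamma$, for $\gamma\in K$, with the following property.

- In (a), for a fixed name $\dot y$ and a fixed $k$, each $p_\gamma$ forces $c_\gamma(n)\le\dot y(n)$ for all $n\ge k$.
- In (b), for a fixed name $\dot S$ of a monotone map, each $p_\gamma$ forces $\hat S(z_\gamma)=c_\gamma$. In this case put $k=0$.

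Use coarse labels in (a) and fine labels in (b). Shrink $K$ so that the domains of the $p_\gamma$ form a Δ-system and their labels agree on the root. Then any countably many of the $p_\gamma$ follow a single member of $H$.

Choose $\sigma\in\omega^{<\omega}$ of length $n\ge k$ such that $\{c_\gamma:\gamma\in K\}$ is dense in $[\sigma]$. Choose $\gamma^*\in K$ with $c_{\gamma^*}\supseteq\sigma^\frown0$. For each $m$, choose $\gamma_m\in K$ such that $c_{\gamma_m}(n)=m+1$ and $c_{\gamma_m}$ agrees with $c_{\gamma^*}$ at all other coordinates $\le n+m$. These indices are distinct, and

$$z_{\gamma_m}\to z_{\gamma^*}\quad\text{in }(\omega+1)^\omega .$$

Take $h\in H$ followed by $p_{\gamma^*}$ and by all $p_{\gamma_m}$. Then $\bar p=\langle p_{\gamma_m}:m<\omega\rangle$ is an $h$-sequence. By Lemma 4, $\lim\bar p$ forces that $p_{\gamma_m}\in\dot G$ for infinitely many $m$.

In (a), it therefore forces $\dot y(n)>m$ for infinitely many $m$, which is absurd.

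In (b), we construct $q\le\lim\bar p,\ p_{\gamma^*}$ by recursion on $\mathrm{dom}\,p_{\gamma^*}$. Outside the root, copy $p_{\gamma^*}$. At a coordinate $\beta$ in the root, Lemmas 4 and 2(b) show that $q{\restriction}\beta$ forces both $(\lim\bar p)(\beta)$ and $p_{\gamma^*}(\beta)$ into the fine piece $h(\beta)$. This piece is centered, so let $q(\beta)$ name a common extension.

Now $q$ forces $\hat S(z_{\gamma^*})(n)=0$, and it forces $\hat S(z_{\gamma_m})(n)=m+1$ for infinitely many $m$. This contradicts the continuity of $\hat S$. ∎

## 5. Proof of Theorem 2

Let $\langle\theta_\xi:\xi<\mathrm{cf}(\kappa)\rangle$ be an increasing sequence of uncountable regular cardinals cofinal in $\kappa$. We define an iteration of length $\kappa$ in which every stage is special and $\mathcal W_\alpha$ consists of all nice names for elements of $C$. By induction, $\mathbb P_\alpha$ has a dense subset of size at most $|\alpha+2|^{\aleph_0}$. In particular, $\mathbb P_\kappa$ forces $\mathfrak c\le\kappa$.

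By GCH there are, up to equivalence, at most $\theta_\xi^+$ many $\mathbb P_{\theta_\xi}$-names for partial functions from $C$ to $C$. Use each of them as $\dot f_\alpha$ at infinitely many $\alpha\in[\theta_\xi,\theta_\xi^+)$. At all remaining stages use the empty function.

Let $G$ be generic, and let $f=\dot f^G$ be any partial function from $C$ to $C$. Define

$$g_\xi=\{(\dot x^G,\dot y^G):\ \dot x,\dot y\text{ are nice }\mathbb P_{\theta_\xi}\text{-names, and }p\Vdash_{\mathbb P_\kappa}(\dot x,\dot y)\in\dot f\text{ for some }p\in G_{\theta_\xi}\}.$$

Then $g_\xi\subseteq f$ and $g_\xi\in V[G_{\theta_\xi}]$. By Lemma 3, $g_\xi$ is σ-continuous in $V[G]$. Since $\mathrm{cf}(\kappa)>\omega$, the ccc gives $f=\bigcup_\xi g_\xi$. Hence $f$ is a union of $\mathrm{cf}(\kappa)$ continuous functions.

It remains to show that $\mathfrak d\ge\theta$ for each $\theta=\theta_\xi$. Finite support iterations add Cohen reals at limit stages. So $V[G_\theta]$ contains a sequence $\langle c_\gamma:\gamma<\theta\rangle$ with $c_\gamma$ Cohen over $V[G_\gamma]$. Every meager Borel set of $V[G_\theta]$ is coded at an earlier stage. Hence, in $V[G_\theta]$, every subsequence of length $\theta$ is nonmeager, and so somewhere dense.

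Over $V[G_\theta]$, the rest of the forcing is an iteration of special stages with $W_\alpha=C$. It is admissible: take all nice names for $\mathcal W_\alpha$ and all guardrails for $H$. Each stage has countably many coarse labels, so Lemma 5(a) gives $\mathfrak d\ge\theta$. Thus $\mathfrak d=\mathfrak c=\kappa$. ∎

## 6. A preparatory forcing, and Theorem 3

Assume GCH. Let $\rho$ be a cardinal of uncountable cofinality, and put $\kappa_j=\rho^{+j}$ for $0\le j\le10$.

**Proposition 6.** Let $\nu\le\kappa_{10}$ be uncountable and regular. There is a ccc poset $\mathbb P$, which is the union of an increasing chain $\langle\mathbb P^\xi:\xi<\nu\rangle$ of complete subposets, such that the following hold for generic $G$, where $G^\xi=G\cap\mathbb P^\xi$.

1. For all $i$ and $\xi$, every set of at most $\kappa_{2i-1}$ many $i$-objects that belongs to $V[G^\xi]$ has a common bound in $V[G]$. Every partial function from $C$ to $C$ of size at most $\kappa_7$ that belongs to $V[G^\xi]$ is σ-continuous in $V[G]$.
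2. In $V[G]$ there are $i$-escaping sequences of length $\kappa_{2i}$ for $1\le i\le5$, and of length $\kappa_{2i+1}$ for $1\le i\le4$.
3. In $V[G]$ there is a 5-escaping sequence of length $\nu$, and $\mathfrak c\ge\rho$.

*Proof.* Put $\chi=\kappa_9$. First add Cohen reals $\langle c_\gamma:\gamma<\chi\rangle$ in $\omega^\omega$, obtaining a model $V_1$. In $V_1$ we have $\chi^{\aleph_0}=\chi$ and $2^\chi=\kappa_{10}$, and every uncountable subfamily of the $c_\gamma$ is somewhere dense.

Work in $V_1$. We build an iteration of length $\pi=\kappa_{10}\cdot\nu$ (ordinal product). Put $\pi_\xi=\kappa_{10}\cdot\xi$. Split each block $[\pi_\xi,\pi_{\xi+1})$ into five sets of size $\kappa_{10}$, called the stages of *kinds* $1,\dots,5$. Stages of kind $i\le3$ are ordinary, with $\mu_\alpha=\kappa_{2i-1}$. Stages of kinds 4 and 5 are special, with $\mu_\alpha=\kappa_7$.

This fixes all the labels in advance. By Fact B, choose a set $H$ of at most $\chi$ guardrails such that every countable partial guardrail extends to a member of $H$.

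For $i\ne4$, a *task* of kind $i$ for block $\xi$ is a list of $\kappa_{2i-1}$ nice $\mathbb P_{\pi_\xi}$-names for $i$-objects. A task of kind 4 is a list of $\kappa_7$ pairs of nice $\mathbb P_{\pi_\xi}$-names for elements of $C$.

Every iterand will have size at most $\chi$. So $\mathbb P_{\pi_\xi}$ has a dense subset of size at most $\kappa_{10}$, and up to equivalence there are at most $\kappa_{10}^\chi=\kappa_{10}$ tasks. Assign a task to every stage of the block, so that each task occurs at infinitely many stages of its kind. The iterands are as follows.

*Kinds $i=1,2,3$.* Use respectively the amoeba, random or Hechler forcing of a transitive model of a sufficiently large fragment of ZFC. Choose this model to have size $\kappa_{2i-1}$ and to contain the listed objects. The iterand is atomless and σ-linked, and it adds a common bound for those objects. For $i=2$ it is a subalgebra of the random algebra, and for $i=3$ it is σ-centered.

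*Kinds 4 and 5.* For kind 4, let $\dot f_\alpha$ name the set of listed pairs if that set is a function, and the empty function otherwise. For kind 5, let $\dot f_\alpha$ be empty. The names $\dot D^h_\alpha$ have already been chosen by Lemma 4. Let $\mathcal W_\alpha$ be obtained by closing the set of names occurring in the task under the limits required by $(\mathrm C_\alpha)$, in $\omega_1$ steps. Since $|H|\le\chi=\chi^{\aleph_0}$, we have $|\mathcal W_\alpha|\le\chi$.

The resulting iteration is admissible. Back in $V$, let $\mathbb P$ be the initial Cohen forcing followed by $\dot{\mathbb P}_\pi$, and let $\mathbb P^\xi$ be the initial Cohen forcing followed by $\dot{\mathbb P}_{\pi_\xi}$. The ccc and $\mathrm{cf}(\nu)>\omega$ give $\mathbb P=\bigcup_\xi\mathbb P^\xi$.

Clause 1 follows from the bookkeeping and Lemma 3. For 4-objects, apply the statement about functions to restrictions of $P$.

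For $i=1,2,5$, clause 2 is Fact A applied in $V_1$. Each stage has at most $\kappa_5$ coarse labels and at most $\kappa_7$ fine labels. So Lemma 5, applied to initial segments of $\langle c_\gamma:\gamma<\kappa_9\rangle$, gives clause 2 for $i=3,4$.

For clause 3, choose for each $\xi<\nu$ a Cohen real over $V[G^\xi]$. These reals form a 5-escaping sequence, since every Borel code lies in some $V[G^\xi]$. Finally, $\mathfrak c\ge\chi>\rho$. ∎

**Proof of Theorem 3.** Take $\nu=\kappa_{10}$. Then every set of fewer than $\kappa_{10}$ reals in $V[G]$ belongs to some $V[G^\xi]$. Clause 1 gives $\mathfrak c_\sigma\ge\kappa_8$ and $\mathrm{non}(\mathcal M)\ge\kappa_{10}$. Clause 2 gives $\mathfrak b\le\kappa_6$ and $\mathrm{non}(\mathcal I_P)\le\kappa_8$. Since $\mathfrak c_\sigma\le\mathrm{non}(\mathcal I_P)$ by definition, the theorem follows. ∎

## 7. Proof of Theorem 1

Take $\mathbb P$ from Proposition 6, with the given $\rho$ and with $\nu=\nu_5$. For $1\le i\le5$ put

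$$\tau_{2i-1}=\lambda_i,\qquad\tau_{2i}=\nu_i .$$

All these cardinals are at most $\rho$.

### The submodels

Fix a large regular $\Theta$. Elementary submodels are taken in $H(\Theta)$, equipped with a well-order and with constants for $\rho$, $\mathbb P$ and $\langle\mathbb P^\xi:\xi<\nu\rangle$.

For $j=9,8,\dots,1$, in that order, choose an increasing chain $\langle N^j_\xi:\xi<\tau_j\rangle$ of elementary submodels such that:

- $|N^j_\xi|=\kappa_j$ and $\kappa_j\subseteq N^j_\xi$;
- $N^j_\xi$ is closed under sequences of length $\kappa_{j-1}$;
- $N^j_\xi\in N^j_{\xi+1}$, and all previously chosen chains belong to $N^j_0$.

This is possible by GCH. Put $N^j=\bigcup_\xi N^j_\xi$. Let $N^0\supseteq\rho$ be an elementary submodel of size $\rho$ that is closed under countable sequences and has all nine chains as elements. Then

$$N^j_\xi\in N^k\quad\text{whenever }k\le j. \tag{7.1}$$

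Let $N=\bigcap_{j=0}^9N^j$. It is elementary, because the structure has definable Skolem functions. It includes $\rho$, has size $\rho$, and is closed under countable sequences.

The required poset is $\mathbb P'=\mathbb P\cap N$. By elementarity, compatibility is the same in $\mathbb P'$ as in $\mathbb P$, so $\mathbb P'$ is ccc. Every maximal antichain of $\mathbb P'$ therefore belongs to $N$, and so is maximal in $\mathbb P$. Thus $\mathbb P'$ is a complete subposet of $\mathbb P$.

Let $G$ be $\mathbb P$-generic, and put $V'=V[G\cap N]$. The reals of $V'$ are exactly the values of the nice $\mathbb P$-names for reals that belong to $N$. These are the reals of $N[G]\prec H(\Theta)^{V[G]}$. Hence projective statements with parameters in $V'$ are absolute between $V'$ and $V[G]$.

In $V'$ we have $\mathfrak c\le\rho^{\aleph_0}=\rho$. Also $N$ contains a $\rho$-sequence of names for distinct reals, together with all its terms. So $\mathfrak c=\rho$ in $V'$.

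### The inequalities $\mathfrak b_i\le\lambda_i$ and $\mathfrak d_i\ge\nu_i$

Suppose that $1\le j\le9$ and that $\mathbb P$ forces an $i$-escaping sequence of length $\kappa_{j+1}$. We show that $V'$ has one of length $\tau_j$.

Choose in $N$ a sequence $\langle\dot x_\alpha:\alpha<\kappa_{j+1}\rangle$ of nice names forced to be $i$-escaping. By the ccc, for each name $\dot y$ there is a least $\beta(\dot y)<\kappa_{j+1}$ such that $\mathbb P$ forces $\dot x_\alpha\not\sqsubset_i\dot y$ for all $\alpha\ge\beta(\dot y)$.

For $\xi<\tau_j$, let $\delta_\xi=\sup(N^j_\xi\cap\kappa_{j+1})<\kappa_{j+1}$. This ordinal belongs to $N^k$ for $k\le j$ by (7.1). It belongs to $N^k$ for $k>j$ because $\kappa_{j+1}\subseteq N^k$. Hence $\dot x_{\delta_\xi}\in N$.

If $\dot y\in N$, then for all large $\xi$ we have $\dot y\in N^j_\xi$, and so $\beta(\dot y)\le\delta_\xi$. Thus $\langle\dot x^G_{\delta_\xi}:\xi<\tau_j\rangle$ is $i$-escaping in $V'$.

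By Proposition 6(2), we obtain $i$-escaping sequences in $V'$ of length $\lambda_i$ for $i\le5$, and of length $\nu_i$ for $i\le4$. Since $\nu_5\subseteq N$, Proposition 6(3) and elementarity directly give a 5-escaping sequence of length $\nu_5$ in $V'$. Therefore $\mathfrak b_i\le\lambda_i$ and $\mathfrak d_i\ge\nu_i$ for all $i$.

### The inequalities $\mathfrak b_i\ge\lambda_i$ and $\mathfrak d_i\le\nu_i$

Fix $i$, and put $e=2i-1$. Order $T=\prod_{j=e}^{10}\tau_j$ coordinatewise. Then $|T|=\nu_i$. In $V'$, every subset of $T$ of size less than $\lambda_i$ is bounded.

For $t\in T$, let $M_t$ be the set of nice $\mathbb P^{t_{10}}$-names for reals that belong to $\bigcap_{j=e}^9N^j_{t_j}$. The sets $M_t$ increase with $t$ and have size at most $\kappa_e$. Every nice name for a real in $N$ belongs to some $M_t$.

Moreover, $M_t\in N$. For $k\le e$, we have $M_t\in N^k$ by (7.1) and the fact that $t_{10}\in N^k$. For $k>e$, the set $M_t$ is a subset of $N^k_{t_k}$ of size at most $\kappa_{k-1}$, so it is an element of $N^k_{t_k}$.

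By Proposition 6(1) and elementarity, there is a nice name $\dot y_t\in N$ that is forced to bound every $i$-object named in $M_t$. Consequently each $i$-object of $V'$ is bounded by $\dot y_t^G$ for all sufficiently large $t\in T$. The family $\langle\dot y_t^G:t\in T\rangle$ belongs to $V'$, so $\mathfrak b_i\ge\lambda_i$ and $\mathfrak d_i\le\nu_i$ there.

We have proved that $\mathfrak b_i=\lambda_i$ and $\mathfrak d_i=\nu_i$ in $V'$ for all $i$. In particular, (2.1) gives $\mathfrak{dec}\ge\mathrm{cov}(\mathcal I_P)=\nu_4$.

### Projective functions

Let $f\in V'$ be a projective partial function from $C$ to $C$. By absoluteness, its definition yields a function extending $f$ in $V[G]$. The parameter of the definition has a name in $N$. So this extension has a name $\dot f\in N$, which we may take to be forced to be a function.

Use $T$ and $M_t$ as above, with $i=4$. Define

$$g_t=\{(\dot x^G,\dot y^G):\ \dot x,\dot y\in M_t,\text{ and }p\Vdash_{\mathbb P}(\dot x,\dot y)\in\dot f\text{ for some }p\in G^{t_{10}}\}.$$

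This is a function of size at most $\kappa_7$ in $V[G^{t_{10}}]$, and it has a name in $N$. By Proposition 6(1) and elementarity, there is a nice name in $N$ for a sequence $\langle S_{t,k}:k<\omega\rangle$ of monotone maps with $g_t\subseteq\bigcup_k\hat S_{t,k}$. Choose these names in $V$ for all $t$. Then the whole family $\langle S_{t,k}\rangle$ belongs to $V'$.

Every pair in $f$ belongs to some $g_t$. Hence, in $V'$,

$$f\subseteq\bigcup_{t\in T}\ \bigcup_{k<\omega}\hat S_{t,k}.$$

So $f$ is a union of $|T|=\nu_4$ continuous functions. In particular $\mathfrak{dec}\le\nu_4$, which completes the proof. ∎

## References

1. T. Banakh, *σ-Continuous functions and related cardinal characteristics of the continuum*, Tatra Mt. Math. Publ. 76 (2020), 1–10. Problem numbers refer to arXiv:1904.00305.
2. J. Brendle, *Larger cardinals in Cichoń's diagram*, J. Symbolic Logic 56 (1991), 795–810.
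3. J. Brendle, M. A. Cardona, D. A. Mejía, *Filter-linkedness and its effect on preservation of cardinal characteristics*, Ann. Pure Appl. Logic 172 (2021); arXiv:1809.05004.
4. J. Cichoń, M. Morayne, J. Pawlikowski, S. Solecki, *Decomposing Baire functions*, J. Symbolic Logic 56 (1991), 1273–1283.
5. K. Ciesielski, *Decomposing symmetrically continuous and Sierpiński–Zygmund functions into continuous functions*, Proc. Amer. Math. Soc. 127 (1999), 3615–3622.
6. A. Cieślak, T. Gappo, A. Martínez-Celis, T. Yamazoe, *Cardinal invariants of idealized Miller null sets*, arXiv:2601.07428.
7. R. Engelking, M. Karłowicz, *Some theorems of set theory and their topological consequences*, Fund. Math. 57 (1965), 275–285.
8. M. Goldstern, J. Kellner, D. A. Mejía, S. Shelah, *Cichoń's maximum without large cardinals*, J. Eur. Math. Soc. 24 (2022), 3951–3967.
9. M. Goldstern, J. Kellner, S. Shelah, *Cichoń's maximum*, Ann. of Math. 190 (2019), 113–143.
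10. M. Goldstern, D. A. Mejía, S. Shelah, *The left side of Cichoń's diagram*, Proc. Amer. Math. Soc. 144 (2016), 4025–4042.
11. H. Judah, S. Shelah, *The Kunen–Miller chart*, J. Symbolic Logic 55 (1990), 909–927.
12. A. Kamburelis, *Iterations of Boolean algebras with measure*, Arch. Math. Logic 29 (1989), 21–28.
13. A. W. Miller, *Some properties of measure and category*, Trans. Amer. Math. Soc. 266 (1981), 93–114.
14. S. Shelah, J. Steprāns, *Decomposing Baire class 1 functions into continuous functions*, Fund. Math. 145 (1994), 171–180.
15. R. A. Shore, T. A. Slaman, *Defining the Turing jump*, Math. Res. Lett. 6 (1999), 711–722.
16. S. Solecki, *Decomposing Borel sets and functions and the structure of Baire class 1 functions*, J. Amer. Math. Soc. 11 (1998), 521–550.
17. J. Steprāns, *A very discontinuous Borel function*, J. Symbolic Logic 58 (1993), 1268–1283.
18. T. Yamazoe, *Cichoń's maximum with evasion number*, arXiv:2401.14600.
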